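# The Gleason–Whitney property forces a Lebesgue decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset B$ be unital subalgebras of a von Neumann algebra, and suppose that $B$ has a Lebesgue decomposition. We prove that the inclusion has the Gleason–Whitney property if and only if the Lebesgue projection of $B$ lies in $A^{**}$. Clouâtre and Hartz proved this assuming that $A$ also has a Lebesgue decomposition, and left the general case open. We deduce it from an abstract F. and M. Riesz theorem valid for every unital operator algebra, which also gives a criterion for a Lebesgue decomposition to exist. We then show that multiplier algebras of complete Pick spaces have Lebesgue decompositions, whereas $H^\infty(\mathbb B_d)$ and $H^\infty(\mathbb D^d)$ do not when $d\ge2$.

## 1. Introduction

Throughout, $W$ is a von Neumann algebra. Subalgebras of $W$ contain its unit, but need not be closed or self-adjoint. For a subalgebra $A$, we identify $A^{**}$ with the weak\* closure of $A$ in $W^{**}$. Functionals are extended canonically to biduals. A *state* is a unital contractive functional.

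We use the terminology of [CH]. For a subspace $X\subset W$, let $\mathrm{AC}(X)$ be the space of restrictions to $X$ of normal functionals on $W$. Its elements are called *absolutely continuous*. The space $X$ has a *Lebesgue decomposition* if
$$X^*=\mathrm{AC}(X)\oplus_1\mathrm{SG}(X)$$
for a subspace $\mathrm{SG}(X)$, whose elements are called *singular*. Decompositions of $X\subset Y$ are *compatible* if $\mathrm{SG}(Y)|_X\subset \mathrm{SG}(X)$.

An inclusion $X\subset Y$ has the *Gleason–Whitney property* (GW) if every norm-preserving extension to $Y$ of a functional in $\mathrm{AC}(X)$ lies in $\mathrm{AC}(Y)$. A unital inclusion has *GW for states* if this holds for the states in $\mathrm{AC}(X)$.

By [CH, Theorem 3.3], a subalgebra $A$ has a Lebesgue decomposition exactly when there is a central projection $z_A\in A^{**}$, its *Lebesgue projection*, such that
$$\mathrm{AC}(A)=\{\varphi\in A^*:\varphi=\varphi(z_A\,\cdot)\}.\tag{1}$$
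Equivalently, $\mathrm{AC}(A)$ is norm closed and $\mathrm{AC}(A)^\perp=(1-z_A)A^{**}$. The algebra $W$ itself always has such a projection $z_W$.

### Previous results

It is well known that an F. and M. Riesz theorem implies GW; see [BL1] and [BL2, §5]. The best converse I know of is the main theorem of Clouâtre and Hartz [CH, Theorem 4.8]: *if both $A$ and $B$ have Lebesgue decompositions*, then GW for $A\subset B$, the equality $z_A=z_B$, and compatibility are equivalent.

They left open whether GW forces $z_B\in A^{**}$ without the hypothesis on $A$. Their partial result [CH, Theorem 5.4] assumes that $B$ is a C\*-algebra and $z_B$ is open. For each absolutely continuous character of $A$, it produces a projection $p\in A^{**}$ with $p\le z_B$ on which that character equals $1$. Later, Blecher and Clouâtre [BC] characterized the F. and M. Riesz property relative to a weak\* closed convex set of states by a Forelli-type approximation property. They also gave a sufficient condition for a Lebesgue decomposition.

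Lebesgue decompositions exist for $H^\infty(\mathbb D)$ by Ando [An], and for finite maximal subdiagonal algebras by Ueda [Ue]. For multiplier algebras of complete Pick spaces, Kennedy and Yang [KY] state a decomposition with the weaker estimate $\|\varphi_a\|+\|\varphi_s\|\le\sqrt2\|\varphi\|$. For $d\geq2$, existence is recorded as open in [CH, §6] for the Drury–Arveson multiplier algebra, for $H^\infty(\mathbb B_d)$, and for $H^\infty(\mathbb D^d)$.

### New results

The first result solves the problem of Clouâtre and Hartz.

**Theorem A.** *Let $A\subset B\subset W$ be subalgebras, and suppose that $B$ has a Lebesgue decomposition. The following are equivalent.*

1. *The inclusion $A\subset B$ has GW.*
2. *The inclusion has GW for states.*
3. *$z_B\in A^{**}$.*
4. *(F. and M. Riesz property.) If $\varphi\in B^*$ annihilates $A$, so do its absolutely continuous and singular parts.*
5. *$A$ has a Lebesgue decomposition compatible with that of $B$.*

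*In this case $z_A=z_B$.*

The new implication is 2 ⇒ 3. It shows, for example, that Ando's theorem follows from the classical Gleason–Whitney theorem, as hoped for in [CH].

Theorem A is a special case of a result that assumes no Lebesgue decomposition at all. Write $s(\psi)\in W^{**}$ for the support projection of a state $\psi$ on $W$, and set
$$\Delta(A)=\{\psi\text{ a state on }W:\psi|_A\in \mathrm{AC}(A)\},\qquad r_A=\bigvee_{\psi\in\Delta(A)}s(\psi).$$
This is a Riesz projection of the kind studied in [CT] and [BC]. Say that $A$ has the *face property* if its absolutely continuous states form a norm-closed face of its state space.

**Theorem B.** *Let $A\subset B\subset W$ be arbitrary subalgebras.*

*(a) The projection $r_A$ lies in $A^{**}$. It is the smallest projection in $A^{**}$ that dominates $z_W$.*

*(b) $A$ has a Lebesgue decomposition if and only if it has the face property and $r_A$ is central in $A^{**}$. In that case $z_A=r_A$. In particular, a commutative $A$ has a Lebesgue decomposition if and only if it has the face property.*

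*(c) If $A\subset B$ has GW for states, then $r_A=r_B$. If $B$ has the face property, then the following are equivalent: GW; GW for states; $r_A=r_B$; $r_B\in A^{**}$.*

Section 3 shows that Theorem A fails for unital subspaces, which answers another question from [CH]. It also shows that the hypothesis on $B$ cannot be moved to $A$.

Finally, we settle the three concrete existence questions. A *normalized complete Pick space* here means a reproducing kernel Hilbert space $\mathcal H$ with kernel $1/(1-\langle b(x),b(y)\rangle)$, where $b$ maps into the open unit ball of $\ell^2$ and $b(x_0)=0$ for some $x_0$. We regard the multiplier algebra $\operatorname{Mult}(\mathcal H)$ as a subalgebra of $B(\mathcal H)$.

**Theorem C.**

*(a) The multiplier algebra of every normalized complete Pick space has a Lebesgue decomposition. This includes the Drury–Arveson spaces $H^2_d$, $1\le d\le\infty$.*

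*(b) If $d\ge2$ and $\Omega\subset\mathbb C^d$ is a bounded balanced domain, then $H^\infty(\Omega)\subset L^\infty(\Omega)$ has no Lebesgue decomposition. The same holds for $H^\infty(\mathbb B_d)\subset L^\infty(\partial\mathbb B_d)$ and $H^\infty(\mathbb D^d)\subset L^\infty(\mathbb T^d)$.*

*(c) Let $d\geq 2$ and $s>0$, and let $\mathcal H_s$ have kernel $(1-\langle z,w\rangle)^{-s}$ on $\mathbb B_d$. Then $\operatorname{Mult}(\mathcal H_s)$ has a Lebesgue decomposition if and only if $s\le1$.*

## 2. Proofs of Theorems A and B

The main step is the following theorem. Its commutative ancestors are the Hoffman–Rossi theorem and the abstract F. and M. Riesz theorem of Glicksberg and König–Seever. Projecting onto invariant subspaces to produce representing states goes back to Helson and Lowdenslager. Step 1 below was suggested by Halmos's description of a pair of projections.

**Theorem 2.1.** *Let $M$ be a von Neumann algebra, $\mathcal A\subset M$ a unital weak\* closed subalgebra, and $z\in M$ a projection commuting with $\mathcal A$. Let $\Delta$ be the set of normal states of $M$ that agree on $\mathcal A$ with some normal functional $\omega$ satisfying $\omega=\omega(z\cdot z)$. Then $r=\bigvee_{\psi\in\Delta}s(\psi)$ belongs to $\mathcal A$, and it is the smallest projection in $\mathcal A$ dominating $z$.*

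*Proof.* Every normal state supported under $z$ lies in $\Delta$, so $z\le r$. Let $q\in\mathcal A$ be a projection with $q\ge z$. If $\psi\in\Delta$ agrees on $\mathcal A$ with $\omega=\omega(z\cdot z)$, then
$$\psi(q)=\omega(q)=\omega(1)=\psi(1)=1.$$
Hence $r\le q$. It therefore suffices to find a projection $p\in\mathcal A$ with $z\le p\le r$.

Represent $M$ faithfully and normally on a Hilbert space $H$ with infinite multiplicity, so that every normal functional has the form $\langle\,\cdot\,x,y\rangle$. Let $M$ act diagonally on each $H^n$. Call a projection on $H^n$ *invariant* if its range is invariant under $\mathcal A$.

**Step 1.** *Every invariant projection $Q$ on $H^n$ satisfies $(1-r)Qz=0$.*

Let $v\in zH^n$, and put $\eta=zQv$ and $\xi=(1-z)Qv$. Then
$$Qv=\eta+\xi,\qquad (1-Q)v=(v-\eta)-\xi .$$
Each $a\in\mathcal A$ leaves the range of $Q$ invariant and commutes with $z$. Therefore
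$$0=\langle aQv,(1-Q)v\rangle=\langle a\eta,v-\eta\rangle-\langle a\xi,\xi\rangle .$$
Both $\eta$ and $v-\eta$ lie in $zH^n$. So if $\xi\ne0$, the vector state of $\xi/\|\xi\|$ belongs to $\Delta$. Thus $r\xi=\xi$. Also $r\eta=\eta$, since $z\le r$. Hence $rQv=Qv$.

**Step 2.** *If $P_1,\dots,P_n$ are invariant projections on $H$, then $(1-r)P_1\cdots P_nz=0$.*

Let $P=P_1\oplus\dots\oplus P_n$. Let $C$ be the scalar $n\times n$ matrix with $C_{ij}=1$ if $|i-j|=1$ and $C_{ij}=0$ otherwise. For real $t$ with $|t|<1/2$, put
$$L=(1-tC)^{1/2},\qquad G_t=\sum_{k\ge0}t^k(PC)^kP .$$
The scalar matrix $L$ is invertible and commutes with the diagonal action of $M$. The self-adjoint operator $G_t$ is the inverse of $PL^2P$ on $PH^n$, extended by zero. In particular $G_tL^2G_t=G_t$.

It follows that $LG_tL$ is the orthogonal projection onto $LPH^n$, and this subspace is invariant. Step 1 gives $(1-r)LG_tLz=0$. Commuting the two factors $L$ outwards and cancelling them yields
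$$(1-r)G_tz=0\qquad(|t|<1/2).$$
The coefficient of $t^{n-1}$ gives $(1-r)(PC)^{n-1}Pz=0$.

The only sequence $i_1=1,i_2,\dots,i_n=n$ whose consecutive terms differ by $1$ is $1,2,\dots,n$. So the $(1,n)$ entry of $(PC)^{n-1}P$ is $P_1\cdots P_n$, which proves the claim.

**Step 3.** Let $p$ be the projection onto the closed span of all vectors $P_1\cdots P_nv$, where $n\ge1$, $v\in zH$, and the $P_i$ are invariant projections on $H$. Then $z\le p$, and $p\le r$ by Step 2.

The range of $p$ is invariant under each invariant projection, so $p$ commutes with all of them. Since the projections of $M'$ are invariant, $p\in M$.

Suppose that $p\notin\mathcal A$. By the Hahn–Banach theorem there are $x,y\in H$ with $y\perp\mathcal Ax$ and $\langle px,y\rangle\ne0$. But $x\in\overline{\mathcal Ax}$, and $p$ commutes with the projection onto this invariant subspace. Hence $px\in\overline{\mathcal Ax}$, a contradiction. ∎

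**Remark.** Let $\chi$ be a weak\* continuous character of $\mathcal A$. Apply Theorem 2.1 to $\{\chi(a)\oplus a:a\in\mathcal A\}\subset\mathbb C\oplus M$, with $z=1\oplus0$. It shows that the supremum $r_0$ of the supports of the normal states extending $\chi$ lies in $\mathcal A$, and that $\chi(r_0)=1$. In particular such states exist, which is the noncommutative Hoffman–Rossi theorem of [BFZ].

*Proof of Theorem B(a).* Apply Theorem 2.1 with $M=W^{**}$, $\mathcal A=A^{**}$ and $z=z_W$. Then $\Delta=\Delta(A)$. ∎

**Lemma 2.2.** *If $A$ has the face property, then*
$$\mathrm{AC}(A)=\{\varphi\in A^*:\varphi=\varphi(r_A\cdot r_A)\}.$$

*Proof.* The right side makes sense because $r_A\in A^{**}$. It contains $\mathrm{AC}(A)$ because $r_A\ge z_W$.

For the converse we use a theorem of Effros [Ef] and Prosser [Pr]: every norm-closed face of the normal state space of a von Neumann algebra has the form $\{\psi:\psi(p)=1\}$ for a projection $p$. The set $\Delta(A)$ is the preimage of a norm-closed face under restriction, so it is a norm-closed face of the normal state space of $W^{**}$. Its projection is the supremum of the supports of its members. Thus
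$$\Delta(A)=\{\psi\text{ a state on }W:\psi(r_A)=1\}.$$

Now suppose that $\varphi=\varphi(r_A\cdot r_A)$, and extend $\varphi$ to $\Phi\in W^*$. Then $\Phi(r_A\cdot r_A)$ also extends $\varphi$. It is a linear combination of states supported under $r_A$, so $\varphi\in\mathrm{AC}(A)$. ∎

*Proof of Theorem B(b).* If $A$ has the face property and $r_A$ is central in $A^{**}$, then Lemma 2.2 gives (1) with $z_A=r_A$.

Conversely, suppose that (1) holds. Every state $\varphi$ on $A$ extends to a state on $W$, so $0\le\varphi(z_A)\le1$. By (1) and the Cauchy–Schwarz inequality, $\varphi$ is absolutely continuous exactly when $\varphi(z_A)=1$. This condition defines a norm-closed face. It also shows that $\Delta(A)=\{\psi:\psi(z_A)=1\}$, so $r_A=z_A$.

Finally, if $A$ is commutative, then so is its weak\* closure $A^{**}$. ∎

*Proof of Theorem B(c).* We always have $\Delta(B)\subset\Delta(A)$, and GW for states gives the reverse inclusion. With part (a), we obtain
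$$\text{GW}\ \Rightarrow\ \text{GW for states}\ \Rightarrow\ r_A=r_B\ \Rightarrow\ r_B\in A^{**}.$$

Now suppose that $B$ has the face property and $r:=r_B\in A^{**}$. Let $\varphi\in\mathrm{AC}(A)$ have norm one, and let $\psi\in B^*$ be a norm-one extension. Extend $\psi$ to $W$ with the same norm, and write $\psi=\langle\,\cdot\,x,y\rangle$ for unit vectors $x,y$ in a normal representation of $W^{**}$. Since $r\ge z_W$ and $r\in A^{**}$,
$$\varphi(a)=\varphi(rar)=\psi(rar)=\langle arx,ry\rangle\qquad(a\in A).$$
Thus $1\le\|rx\|\,\|ry\|$, which forces $rx=x$ and $ry=y$. Hence $\psi=\psi(r\cdot r)$, and Lemma 2.2 gives $\psi|_B\in\mathrm{AC}(B)$. ∎

*Proof of Theorem A.* By Theorem B(b), $B$ has the face property and $r_B=z_B$. So conditions 1, 2 and 3 are equivalent by Theorem B(c). The equivalence 3 ⇔ 5 is [CH, Proposition 3.5], and 4 ⇔ 5 is [CH, Theorem 2.4]. Neither assumes a decomposition of $A$. When the conditions hold, $z_A=r_A=r_B=z_B$. ∎

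## 3. The remaining hypotheses are needed

After their Theorem 4.8, Clouâtre and Hartz ask whether GW implies compatibility for subspaces that both have Lebesgue decompositions. It does not, even for a unital self-adjoint hyperplane in a commutative C\*-algebra.

**Example 3.1.** Let $W=\ell^\infty$. Let $Y$ consist of the sequences $f$ for which $\alpha(f)=\lim f(2n)$ and $\beta(f)=\lim f(2n+1)$ exist. Then
$$Y^*=\ell^1\oplus_1\mathbb C\alpha\oplus_1\mathbb C\beta,\qquad \mathrm{AC}(Y)=\ell^1.$$
Put $\nu=\alpha-\frac12\beta-\frac12\delta_1$, where $\delta_1(f)=f(1)$, and let $X=\ker\nu$.

Every functional on $X$ is uniquely the restriction of some $u+c\beta$, with $u\in\ell^1$ and $c\in\mathbb C$. Its extensions to $Y$ are $u+c\beta+t\nu$, $t\in\mathbb C$, and
$$\|u+c\beta+t\nu\|=\|u-\tfrac t2\delta_1\|_1+|c-\tfrac t2|+|t|\ \ge\ \|u\|_1+|c|.$$
Hence $X^*=\ell^1\oplus_1\mathbb C\beta$ is a Lebesgue decomposition. When $c=0$, the displayed norm is at least $\|u\|_1+|t|$. So only $t=0$ preserves the norm, and $X\subset Y$ has GW.

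However, the singular functional $\alpha$ restricts to $\frac12(\beta+\delta_1)$, which is not singular on $X$.

**Example 3.2.** GW does not transfer a Lebesgue decomposition from $A$ up to $B$. In $W=M_2(\ell^\infty)$, let
$$B=\left\{\begin{pmatrix}a&x\\0&\lambda1\end{pmatrix}:a,x\in\ell^\infty,\ \lambda\in\mathbb C\right\},$$
and let $A$ be the subalgebra where $x=0$. Then $A$ has the Lebesgue projection $z_A=\operatorname{diag}(z_{\ell^\infty},1)$.

If $\psi\in\Delta(A)$, then $a\mapsto\psi(a\otimes e_{11})$ is normal. The inequality $|\psi(x\otimes e_{12})|^2\le\psi(|x|^2\otimes e_{11})$ shows that $x\mapsto\psi(x\otimes e_{12})$ is normal too. Thus $\Delta(B)=\Delta(A)$.

Consequently, a state on $B$ is absolutely continuous exactly when it equals $1$ at $z_A$. So $B$ has the face property, and $A\subset B$ has GW by Theorem B(c). But $r_B=z_A$ does not commute with $1\otimes e_{12}$, so $B$ has no Lebesgue decomposition. In particular, Theorem B(c) covers strictly more inclusions than Theorem A.

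**Example 3.3.** The equivalence in Theorem B(c) can fail without the face property. In the same $W$, take $A=\mathbb C1$ and $B=\mathbb C1+\ell^\infty\otimes e_{12}$. The only projections in $B^{**}$ are $0$ and $1$, so $r_A=r_B=1$. If $\varphi$ is a singular state on $\ell^\infty$, then the state $[y_{ij}]\mapsto\frac12\sum_{i,j}\varphi(y_{ij})$ is absolutely continuous on $A$ but not on $B$.

## 4. Complete Pick spaces

We use the following consequence of the factorization theorem of Aleman, Hartz, McCarthy and Richter [AHMR, Theorem 1.1(i)], applied to an $\ell^2$-valued function.

> **Factorization.** Let $\mathcal H$ be a normalized complete Pick space, and let $(h_j)$ be a sequence in $\mathcal H$ with $\sum_j\|h_j\|^2\le1$. There is a contractive multiplier $\theta$ with $\theta(x_0)=0$ such that every $(1-\theta)h_j$ is a contractive multiplier.

For such a $\theta$, the kernel functions satisfy $M_\theta^*(k_x-1)=\overline{\theta(x)}k_x$ and $\|k_x-1\|^2=\|k_x\|^2-1$. Hence $|\theta(x)|<1$ for every $x$. It follows that $M_\theta^{*N}\to0$ strongly, and so
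$$M_\theta^N\to0\quad\text{weak* in }B(\mathcal H).\tag{2}$$

*Proof of Theorem C(a).* Let $A=\operatorname{Mult}(\mathcal H)$ and $W=B(\mathcal H)$. Since $A$ is weak\* closed, $\mathrm{AC}(A)$ is norm closed. Its annihilator $J\subset A^{**}$ is a weak\* closed ideal [CH, Lemma 3.1]. We show that $J$ has a contractive identity. Represent $W^{**}$ faithfully and normally on a Hilbert space $K$.

*Claim.* Given $\Lambda_1,\dots,\Lambda_m\in J$ and $\xi_1,\dots,\xi_m\in K$, there is a contraction $e\in J$ with $e\Lambda_i\xi_i=\Lambda_i\xi_i$ for every $i$.

Fix $i$, and choose a net $(f_\alpha)$ in $A$ converging weak\* to $\Lambda_i$ in $A^{**}$. Then $f_\alpha\xi_i\to\Lambda_i\xi_i$ weakly in $K$. Also $f_\alpha\to0$ weakly in $\mathcal H$, because $f\mapsto\langle M_f1,h\rangle$ is absolutely continuous for each $h\in\mathcal H$.

So $(\Lambda_i\xi_i,0)$ lies in the weak closure, and hence the norm closure, of the linear subspace
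$$\{(f\xi_i,f):f\in A\}\subset K\oplus\mathcal H.$$
Choose $f_{i,n}\in A$, $n\geq1$, with
$$\lim_n\|f_{i,n}\xi_i-\Lambda_i\xi_i\|=0,\qquad \|f_{i,n}\|_{\mathcal H}\le 4^{-n}/m .$$

Apply the factorization to the family $(2^nf_{i,n})_{i,n}$. The resulting $\theta$ satisfies $\|(1-\theta)f_{i,n}\|_A\le2^{-n}$. Therefore
$$(1-\theta)\Lambda_i\xi_i=\lim_n(1-\theta)f_{i,n}\xi_i=0 .$$
Let $e$ be a weak\* cluster point of $(\theta^N)$ in $A^{**}$. It is a contraction fixing each $\Lambda_i\xi_i$, and it lies in $J$ by (2). This proves the claim.

By the claim, the weak\* compact sets
$$\{e\in J:\|e\|\le1,\ e\Lambda\xi=\Lambda\xi\},\qquad \Lambda\in J,\ \xi\in K,$$
have the finite intersection property. An element $e$ of their intersection satisfies $e\Lambda=\Lambda$ for all $\Lambda\in J$. It is a contractive idempotent, hence a projection, and $J=eA^{**}$. It is central because $A^{**}$ is commutative. Thus $1-e$ is a Lebesgue projection. ∎

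**Remark.** This proof is independent of [KY]. In the arXiv version of that paper, the decomposition is implemented by a projection in the weak\* closure of the polynomials in the bidual. For finite $d$, the Lebesgue projection of $\operatorname{Mult}(H^2_d)$ does not lie in that closure, by Theorem A and the failure of GW in [CH, Proposition 6.11]. So Theorem C(a) cannot be read off from that construction.

## 5. Algebras with no Lebesgue decomposition

We show that the face property fails. Let $m$ be normalized Lebesgue measure on $\mathbb T$.

**Lemma 5.1.** *Let $\Omega\subset\mathbb C^d$ be a bounded balanced domain. Let $A\subset W$ be an algebra of holomorphic functions on $\Omega$ containing the polynomials. Assume that $\sup_\Omega|f|\le\|f\|$ for $f\in A$, and that evaluation $\delta_0$ at $0$ is absolutely continuous.*

*Suppose that $p_k$ are homogeneous polynomials of degrees $1\le N_1<N_2<\cdots$ with $\sup_\Omega|p_k|=1$. Suppose also that $\sum_kp_k$ converges to some $g\in A$, both locally uniformly and weak\* in $W$. Then $A$ has no Lebesgue decomposition.*

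*Proof.* Choose $w_k\in\Omega$ with $|p_k(w_k)|\ge1/2$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Define
$$\tau(f)=\lim_{k\to\mathcal U}\int_{\mathbb T}f(\lambda w_k)\,\bar\lambda^{N_k}\,dm(\lambda),\qquad f\in A.$$
The functional $\tau$ annihilates every polynomial, while $|\tau(g)|=\lim_{\mathcal U}|p_k(w_k)|\ge1/2$. Since $g$ is a weak\* limit of polynomials, $\tau\notin\mathrm{AC}(A)$.

On the other hand, analyticity gives
$$f(0)\pm\tfrac12\tau(f)=\lim_{k\to\mathcal U}\int_{\mathbb T}f(\lambda w_k)\,(1\pm\operatorname{Re}\lambda^{N_k})\,dm(\lambda).$$
The measures on the right are probability measures, so $\delta_0\pm\tau/2$ are states. Neither is absolutely continuous, but their midpoint is. Now apply Theorem B(b). ∎

*Proof of Theorem C(b).* Let $K=\overline\Omega$, and write $\|\cdot\|_E$ for the supremum norm on a set $E$. Let $\Gamma\subset K$ be the Shilov boundary for the polynomials, that is, the smallest closed set on which every polynomial attains its maximum modulus over $K$.

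The set $\Gamma$ is not contained in finitely many complex lines through $0$. Otherwise, since $d\ge2$, a nonzero product of linear forms would vanish on $\Gamma$, and hence on $\Omega$.

The image of $\Gamma\setminus\{0\}$ in projective space is therefore infinite, so it meets each member of some sequence of pairwise disjoint open sets. Pulling these sets back gives pairwise disjoint open sets $U_k\subset\mathbb C^d\setminus\{0\}$. Each meets $\Gamma$ and is invariant under multiplication by nonzero scalars.

Put $K_k=K\setminus U_k$. This closed set does not contain $\Gamma$, so there is a polynomial $f$ with $\|f\|_K=1$ and $\rho:=\|f\|_{K_k}<1$. Some homogeneous component $q$ of $f^n$ satisfies
$$\|q\|_K\ge(1+n\deg f)^{-1}.$$
Since $K_k$ is invariant under $\mathbb T$, Cauchy's formula gives $\|q\|_{K_k}\le\rho^n$. For large $n$ we therefore have $\|q\|_{K_k}<\|q\|_K$. This $q$ is not constant, because $0\in K_k$.

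Normalizing and taking high powers, we obtain homogeneous polynomials $p_k$ of strictly increasing positive degrees with
$$\|p_k\|_K=1,\qquad\|p_k\|_{K_k}\le2^{-k}.$$
The $U_k$ are disjoint, so $\sum_k|p_k|\le2$ on $K$. Hence $\sum_kp_k$ converges pointwise and boundedly on $K$. By Vitali's theorem it converges locally uniformly on $\Omega$ to some $g\in H^\infty(\Omega)$. By dominated convergence it converges weak\* in $L^\infty(\Omega)$.

For the ball and the polydisc, absolute convergence shows that the sum on the boundary is the radial limit of $g$. So the series also converges to $g$ weak\* in $L^\infty(\partial\mathbb B_d)$ or $L^\infty(\mathbb T^d)$, respectively. In every case, $\delta_0$ is absolutely continuous by the mean value property. Lemma 5.1 applies. ∎

*Proof of Theorem C(c).* For $0<s\le1$, the Taylor coefficients of $1-(1-t)^s$ are nonnegative. So $\mathcal H_s$ is a normalized complete Pick space, and part (a) applies.

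Let $s>1$, and let $\mathcal T$ be the unital C\*-algebra generated by $M_{z_1},\dots,M_{z_d}$ on $\mathcal H_s$. By [GHX, Theorem 4.6] (see also [CH, §6.1]), $\mathcal T$ contains the compact operators, and the quotient is $C(\partial\mathbb B_d)$, with $M_{z_j}$ mapped to $z_j$. We call the image of an operator its *symbol*.

Fix $\zeta\in\partial\mathbb B_d$ and put $S=M_{\langle z,\zeta\rangle}$. This operator is unitarily equivalent to $M_{z_1}$. The monomials are orthogonal, with
$$\|z^\alpha\|^2=\frac{\alpha!}{s(s+1)\cdots(s+|\alpha|-1)}.$$
So $M_{z_1}$ is a direct sum of unilateral weighted shifts with squared weights $(j+1)/(j+s+l)$, $j\ge0$, where $l=\alpha_2+\dots+\alpha_d$. Since $s>1$, it follows that $\|S\|\le1$ and that $S^N$ and $S^{*N}$ tend strongly to $0$.

Let $I\subset\mathcal T$ be the ideal of operators whose symbols vanish on the circle $\mathbb T\zeta$. If $X\in I$, the symbol of $S^nX$ tends uniformly to $0$. So for large $n$, the operator $S^nX$ is the sum of a compact operator and an operator of arbitrarily small norm. Further powers of $S$ send the compact part to $0$ in norm. The same argument works on the right, and therefore
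$$\|S^NX\|+\|XS^N\|\to0\qquad(X\in I).\tag{3}$$

We claim that if $G,G'\in\mathcal T$ and $G-G'\in I$, then
$$\limsup_N\|G+S^N\|\le\max(\|G\|,\ \|G'\|+1).\tag{4}$$
Let $\varepsilon>0$. Take $u$ from a quasicentral approximate unit of $I$ in $\mathcal T$ [Ar], and set $b=u^{1/2}$ and $c=(1-u)^{1/2}$. Along the approximate unit, $b$ and $c$ asymptotically commute with $G$, and $c(G-G')c\to0$. So we may fix $u$ with
$$\|G-bGb-cG'c\|<\varepsilon.$$
Since $1-c\in I$, (3) gives $\|S^N-cS^Nc\|\to0$. Since $b^2+c^2=1$,
$$\|bGb+c(G'+S^N)c\|\le\max(\|G\|,\ \|G'\|+1).$$
These three estimates prove (4).

Now let $\zeta_k=(\cos\frac1k,\sin\frac1k,0,\dots,0)$, so that $\gamma_k:=\sup_{l>k}|\langle\zeta_l,\zeta_k\rangle|<1$. We choose $1\le N_1<N_2<\cdots$ inductively so that $\gamma_k^{N_k}\le2^{-k}$ and
$$g_k=\sum_{j\le k}\langle z,\zeta_j\rangle^{N_j}\quad\text{satisfies}\quad\|M_{g_k}\|\le3-2^{-k}.$$

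Start with $g_0=0$. Given $g_{k-1}$, take $\zeta=\zeta_k$ and
$$G=M_{g_{k-1}},\qquad G'=\sum_{j<k}\langle\zeta_k,\zeta_j\rangle^{N_j}S^{N_j}.$$
The symbols of $G$ and $G'$ agree on $\mathbb T\zeta_k$, and $\|G'\|\le\sum_{j<k}2^{-j}\le1$. By (4),
$$\limsup_N\|G+S^N\|\le3-2^{1-k}<3-2^{-k}.$$
So every sufficiently large $N_k$ works.

The $g_k$ converge locally uniformly on $\mathbb B_d$ and are bounded in multiplier norm. Their limit is therefore a multiplier, and the convergence is weak\* in $B(\mathcal H_s)$. Finally, $\delta_0(f)=\langle M_f1,1\rangle$ is absolutely continuous. Lemma 5.1 applies with $p_k=\langle z,\zeta_k\rangle^{N_k}$. ∎
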